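\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\SB}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title[The Berkson--Porta theorem in several variables]{Semigroups of composition operators on the unit ball and the Berkson--Porta theorem}
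\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Berkson and Porta, every holomorphic semiflow of the disc acts as a strongly continuous semigroup on the Hardy space. We prove that this fails on the ball in every dimension $d\geq2$. One explicit semiflow induces unbounded operators on all the Hardy spaces and standard weighted Bergman spaces, and no nontrivial Hilbert space of holomorphic functions is invariant under all semiflows. The theorem also fails for the Bergman spaces of every smooth bounded convex domain. On the ball it is restored for generators which are H\"older continuous of exponent greater than $1/2$, and this exponent is sharp. Finally, we characterize the semiflows which act quasicontractively on some Hardy or Bergman space, by an inequality involving the values of the generator at two points.
\end{abstract}
\maketitle

\section{Introduction}

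Denote by $\BB$ the open unit ball of $\CC^d$ and by $\SB$ its boundary. Let $v$ and $\sigma$ be their normalized Lebesgue measures and put $\rho(z)=1-|z|^2$. For $s>0$, let $\HH_s$ be the Hilbert space with reproducing kernel $K_s(z,w)=(1-\langle z,w\rangle)^{-s}$, and let $\|\cdot\|_s$ be its norm. For $s>d$ we consider the probability measure
\[
d\mu_s=\gamma_s\,\rho^{s-d-1}dv,\qquad \gamma_s=\frac{(s-1)\cdots(s-d)}{d!}.
\]
For $0<p<\infty$ and $\alpha>-1$, the Bergman space $A^p_\alpha$ consists of the holomorphic functions in $L^p(\mu_{d+1+\alpha})$. We write $A^p_{-1}$ for the Hardy space $H^p(\BB)$. Thus $A^2_\alpha=\HH_{d+1+\alpha}$ isometrically for all $\alpha\geq-1$, while $\HH_1$ is the Drury--Arveson space. Our general references are \cite{CM,Ru,Zh}.

A \emph{continuous semigroup} of a domain is a family $(\varphi_t)_{t\geq0}$ of holomorphic self-maps such that $\varphi_0=\mathrm{id}$, $\varphi_{t+t'}=\varphi_t\circ\varphi_{t'}$, and $\varphi_t\to\mathrm{id}$ locally uniformly as $t\to0^+$. It is the forward flow of a holomorphic vector field $G$, its \emph{generator} \cite{Ab,BP}. It induces the operators $C_{\varphi_t}f=f\circ\varphi_t$. The semigroup $(C_{\varphi_t})$ is \emph{quasicontractive} on a given space if $\|C_{\varphi_t}\|\leq e^{\gamma t}$ for some $\gamma\geq 0$ and all $t\geq0$. The starting point of the subject is the following theorem of Berkson and Porta \cite{BP}, extended to Bergman spaces by Siskakis \cite{Si}.

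\begin{theorem}\label{thm:BP}
Let $d=1$, $1\leq p<\infty$ and $\alpha\geq-1$. For every continuous semigroup $(\varphi_t)$ of the disc, $(C_{\varphi_t})$ is strongly continuous on $A^p_\alpha$.
\end{theorem}

Littlewood's subordination principle shows that these semigroups are even quasicontractive; see also \cite{ACP}. In several variables that principle is not available. Holomorphic self-maps of $\BB$, even injective ones, may induce unbounded operators on $H^2$ \cite{CSW,CW}, and Wogen \cite{Wo} determined which smooth maps do so. These results do not decide what happens for flows: we shall see that a smooth generator never produces an unbounded operator. Semigroups on Bergman spaces of several variables were considered by Hornor \cite{Ho}. Recently Bayart, Wang and Yao \cite{BWY} described the strongly continuous composition semigroups on the Fock space of $\CC^d$, where all symbols are affine, and found that the analogue of Theorem \ref{thm:BP} is false there when $d\geq2$. To our knowledge, the case of the ball, which is the direct counterpart of the disc, has remained open. We address the following questions.
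\begin{itemize}
\item Does Theorem \ref{thm:BP} hold for $d\geq2$, on $H^2$ or at least on some other Hilbert space of holomorphic functions?
\item How regular must the generator be for its conclusion to hold?
\item Which vector fields generate quasicontractive semigroups?
\end{itemize}

The answer to the first question is negative. By Theorem \ref{thm:failure}, the vector field
\begin{equation}\label{eq:Gstar}
G_*(z)=\big(\beta(z_1)z_2^2,\,-(\beta(z_1)+2)z_2,\,0,\dots,0\big),\qquad \beta(\lambda)=\log\frac2{1-\lambda},
\end{equation}
generates a semigroup for which every $C_{\varphi_t}$, $t>0$, is unbounded on every $A^p_\alpha$. Changing the Hilbert space does not help (Corollary \ref{cor:nohilbert}), and neither does passing to another smooth convex domain (Theorem \ref{thm:convex}). For the second question, the threshold in the H\"older scale is exactly $1/2$ (Corollary \ref{cor:holder}).

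To state the answer to the third question, set
\begin{gather*}
N_\omega(z,w)=\omega(1-\langle z,w\rangle)-\langle G(z),w\rangle-\langle z,G(w)\rangle,\\
\Theta(z,w)=\frac{|1-\langle z,w\rangle|^2}{\rho(z)\rho(w)}.
\end{gather*}
A holomorphic map $G:\BB\to\CC^d$ is a generator exactly when $N_\omega(z,z)\geq0$ on $\BB$ for some $\omega\geq0$. In the disc this one-point condition is all that is needed. In the ball one needs two points, and two are enough. Theorem \ref{thm:main} shows that $(C_{\varphi_t})$ is quasicontractive on at least one of the spaces $A^p_\alpha$ or $\HH_s$ if and only if, for some $\omega\geq0$ and $A,m\geq1$, we have $N_\omega(z,z)\geq0$ and
\begin{equation}\label{eq:two}
|N_\omega(z,w)|\leq A\,\Theta(z,w)^m\sqrt{N_\omega(z,z)N_\omega(w,w)}\qquad(z,w\in\BB).
\end{equation}
It is then quasicontractive on $A^2_\alpha$ for all large $\alpha$. The proof rests on a positivity theorem for Hermitian kernels (Theorem \ref{thm:positivity}).

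We do not obtain a criterion for strong continuity on a prescribed space. Examples \ref{ex:compact}, \ref{ex:notqc} and \ref{ex:alpha} show that boundedness of each operator, strong continuity and quasicontractivity are three different properties, and that the last one depends on $\alpha$.

\medskip

We end the introduction with some standard tools. Let $\Phi_a$ be the involutive automorphism of $\BB$ exchanging $0$ and $a$. Then $\Theta(z,a)=1/\rho(\Phi_a(z))$ is the square of the hyperbolic cosine of the Kobayashi distance. Hence $\Theta$ decreases under holomorphic self-maps, and
\begin{equation}\label{eq:triangle}
\Theta(z,w)\leq4\,\Theta(z,a)\,\Theta(a,w).
\end{equation}
The normalized kernels $k_{a,s}=\rho(a)^{s/2}K_s(\cdot,a)$ satisfy
\begin{equation}\label{eq:kernel}
|k_{a,s}|^2\rho^s=\Theta(\cdot,a)^{-s},\qquad k_{a,s}\circ\Phi_a=1/k_{a,s},
\end{equation}
and $f\mapsto k_{a,s}\,(f\circ\Phi_a)$ is unitary on $\HH_s$. The next two lemmas are known; for the first, see \cite{Ab,ARS}.

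\begin{lemma}\label{lem:generator}
Every generator on $\BB$ satisfies $\re\langle G(z),z\rangle\leq\rho(z)\re\langle G(0),z\rangle$, so that $N_\omega(z,z)\geq0$ for $\omega\geq2|G(0)|$. Conversely, if $G$ is holomorphic and $N_\omega(z,z)\geq0$ on $\BB$ for some $\omega$, then $G$ is a generator.
\end{lemma}

\begin{proof}
Differentiate the inequality $\log\Theta(\varphi_t(z),\varphi_t(0))\leq\log\Theta(z,0)$ at $t=0$. For the converse, $\dot\rho\geq-\omega\rho$ along the trajectories of $G$, so they cannot reach $\SB$ in finite time.
\end{proof}

\begin{lemma}\label{lem:c0}
Let $(\varphi_t)$ be a continuous semigroup of $\BB$. Then $(C_{\varphi_t})$ is strongly continuous on $A^p_\alpha$ if and only if $\sup_{0\leq t\leq1}\|C_{\varphi_t}\|<\infty$.
\end{lemma}

\begin{proof}
Necessity follows from the uniform boundedness principle. For sufficiency we need only show that $f\circ\varphi_t\to f$ for polynomials $f$. When $\alpha>-1$ this is dominated convergence. When $\alpha=-1$ we use in addition that the boundary values of $\varphi_t$ satisfy
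\[
\int_\SB|\varphi_t(\zeta)-\zeta|^2d\sigma(\zeta)\leq2-\tfrac2d\re\operatorname{tr}\varphi_t'(0)\longrightarrow0.\qedhere
\]
\end{proof}

\section{Unbounded semigroups}\label{sec:unbounded}

Throughout this section $d\geq2$. We treat the classical spaces together with the following class.

\begin{definition}
An \emph{invariant Hilbert space} is a Hilbert space of holomorphic functions on $\BB$, with continuous point evaluations, which contains a nonconstant function and is stable under composition with every automorphism of $\BB$.
\end{definition}

A positive sequence $(b_n)_{n\geq0}$ is \emph{slowly oscillating} if $b_j/b_n$ is bounded above and below for $n/2\leq j\leq2n$. We shall use the following theorem of Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR}. Suppose that $\|\sum a_n\lambda^n\|^2=\sum b_n|a_n|^2$ defines a Hilbert space of holomorphic functions on the disc $\DD$, on which all the automorphisms of $\DD$ act boundedly. Then $(b_n)$ is slowly oscillating.

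\begin{lemma}\label{lem:invariant}
Every invariant Hilbert space $\HH$ contains the polynomials and has an equivalent norm
\[
\|f\|^2=\sum_{n\geq0}b_n\|f_n\|_{L^2(\sigma)}^2,
\]
where $f=\sum f_n$ is the homogeneous expansion and $(b_n)$ is slowly oscillating.
\end{lemma}

\begin{proof}
Automorphisms act boundedly by the closed graph theorem. On the unitary group, $U\mapsto\|C_U\|$ is submultiplicative. It is also lower semicontinuous, as one sees by applying $C_U^*$ to combinations of reproducing kernels. By Baire's theorem it is bounded on an open set, and hence on the whole compact group. After averaging, we may assume that the norm is unitarily invariant.

The homogeneous parts of $f\in\HH$ are obtained by integrating over rotations, so they belong to $\HH$ and are orthogonal. The unitary group acts irreducibly on the homogeneous polynomials of degree $n$. Therefore $\HH$ contains all of them or none, and in the first case its norm on them is a multiple of that of $L^2(\sigma)$.

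For $0<x<1$, the function $(z_1+x)/(1+xz_1)$ is the first component of an automorphism of $\BB$. For $n\geq1$, the coefficients of $z_1^{n\pm1}$ in its $n$-th power are $\mp nx+O(x^2)$. So if a degree $n\geq1$ occurs in $\HH$, then so do $n-1$ and $n+1$, and all degrees occur. Finally, the functions of $z_1$ in $\HH$ form a space on $\DD$ which is invariant under automorphisms and has the weights $b_n\binom{n+d-1}{d-1}^{-1}$. These are slowly oscillating by \cite{LLQR}, and hence so is $(b_n)$.
\end{proof}

Our construction uses the polynomial
\[
W(z)=z_1+\tfrac12z_2^2 .
\]
The map $(W,0,\dots,0)$ is a borderline case of Wogen's criterion, and the fact that such maps induce unbounded operators goes back to \cite{CSW,Wo}. We need a quantitative form of this fact for maps which are close to $W$ only near one boundary point. Write $S(\zeta,\delta)=\{z\in\BB:|1-\langle z,\zeta\rangle|<\delta\}$.

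\begin{lemma}\label{lem:collapse}
Let $\mathcal X$ be $A^p_\alpha$, or an invariant Hilbert space, in which case we put $p=2$. There is $c>0$ with the following property. Let $0<8\eta^2\leq\delta\leq\eta/16$, and let $\psi$ be a holomorphic self-map of $\BB$ with $\psi(0)=0$ and
\[
|\psi_1(z)-W(z)|\leq\delta\quad\text{whenever }|1-z_1|\leq\eta .
\]
Then the norm of $C_\psi$ on $\mathcal X$, possibly infinite, satisfies $\|C_\psi\|^p\geq c\sqrt{\eta/\delta}$.
\end{lemma}

\begin{proof}
Consider the points $\zeta=(\cos\theta,\sin\theta,0,\dots,0)$ with $\theta=4j\sqrt\delta\leq\sqrt\eta$, $j=0,1,\dots$. There are at least $\frac14\sqrt{\eta/\delta}$ of them. If $z\in S(\zeta,\delta)$, then $|z-\zeta|^2<2\delta$, so the sets $S(\zeta,\delta)$ are disjoint. The triangle inequality for $|1-\langle z,w\rangle|^{1/2}$ gives $|1-z_1|\leq\eta$ on each of them. Moreover $1-W(\zeta)=\frac12(1-\cos\theta)^2$ and
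\[
W(z)-W(\zeta)=\langle z-\zeta,\zeta\rangle+(1-\zeta_1)(z_1-\zeta_1)+\tfrac12(z_2-\zeta_2)^2 .
\]
Thus $|1-W|\leq3\delta$ and $|1-\psi_1|\leq4\delta$ on the union $E$ of these sets. With $r=1-\delta/2$, we have
\begin{equation}\label{eq:sizeE}
\mu_s(E)\geq c_s\,\delta^s\sqrt{\eta/\delta}\quad(s>d),\qquad
\sigma\{\xi:r\xi\in E\}\geq c\,\delta^d\sqrt{\eta/\delta}.
\end{equation}

Let $n=\lfloor1/(16\delta)\rfloor$ and $f(z)=\frac1n\sum_{j=n}^{2n-1}z_1^j$. Then $|f\circ\psi|\geq1/2$ on $E$, and $|f(z)|\leq\min(1,2/(n|1-z_1|))$. Fix an integer $k$ with $kp>d+1+\alpha$. A dyadic decomposition in $|1-z_1|$ gives $\|f^k\|^p_{A^p_\alpha}\leq C\delta^{d+1+\alpha}$. Together with \eqref{eq:sizeE}, this proves the lemma for $A^p_\alpha$.

For an invariant Hilbert space we use the norm of Lemma \ref{lem:invariant}. Then $\|f\|^2\leq Cb_n\delta^d$. Slow oscillation provides $\kappa>0$ such that $b_j\geq cb_n(n/j)^\kappa\geq c'b_nr^{2j}$ for all $j\geq n$. Since $f\circ\psi$ vanishes to order $n$ at the origin,
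\[
\|f\circ\psi\|^2\geq c'b_n\int_\SB|f\circ\psi(r\xi)|^2d\sigma(\xi)\geq c''b_n\,\delta^d\sqrt{\eta/\delta}.\qedhere
\]
\end{proof}

The function $\beta$ of \eqref{eq:Gstar} satisfies $\re\beta>0$ and $|\im\beta|<\pi/2$ on $\DD$. In particular,
\begin{equation}\label{eq:beta}
|\beta|\leq\re\beta+2 .
\end{equation}

\begin{theorem}\label{thm:failure}
The vector field $G_*$ generates a continuous semigroup $(\varphi_t)$ of $\BB$. For every $t>0$, the operator $C_{\varphi_t}$ is unbounded on $H^p$ and on $A^p_\alpha$, for all $0<p<\infty$ and $\alpha>-1$, and on every invariant Hilbert space.
\end{theorem}

\begin{proof}
By \eqref{eq:beta}, $\re\langle G_*(z),z\rangle\leq0$, so $G_*$ is a generator. Along a trajectory $z(t)=\varphi_t(z)$ we have
\[
\frac d{dt}|z_2|^2=-2(\re\beta+2)|z_2|^2,\qquad
|\dot z_1|\leq-\frac12\frac d{dt}|z_2|^2,\qquad
\dot W=-2z_2^2 .
\]
Let $\eta>0$ be small, let $L=\log(1/\eta)$, and start from a point with $|1-z_1|\leq\eta$. Then $|z_2|^2\leq2\eta$, so $|1-z_1(t)|\leq2\eta$ for all $t$. Hence $\re\beta\geq L$ along the whole trajectory, and
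\[
|z_2(t)|^2\leq2\eta e^{-2Lt},\qquad|W(z(t))-W(z)|\leq2\eta/L .
\]
Now fix $t>0$. When $\eta$ is small enough, we get
\[
|z_1(t)-W(z)|\leq\eta e^{-2Lt}+2\eta/L\leq3\eta/L .
\]
Lemma \ref{lem:collapse} with $\delta=3\eta/L$ gives $\|C_{\varphi_t}\|^p\geq c\sqrt{L/3}$. It remains to let $\eta\to0$.
\end{proof}

\begin{corollary}\label{cor:nohilbert}
Let $\HH$ be a Hilbert space of holomorphic functions on $\BB$ with continuous point evaluations. If $C_{\varphi_t}\HH\subset\HH$ for every continuous semigroup $(\varphi_t)$ and every $t\geq0$, then $\HH$ consists of constant functions.
\end{corollary}

\begin{proof}
The automorphism group of $\BB$ is generated by its one-parameter subgroups. If $\HH$ contained a nonconstant function, it would therefore be an invariant Hilbert space. This contradicts Theorem \ref{thm:failure} and the closed graph theorem.
\end{proof}

The symmetries of the ball are not needed for this phenomenon. Below, $A^p(\Omega)$ is the space of holomorphic functions in $L^p(\Omega)$ for Lebesgue measure.

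\begin{theorem}\label{thm:convex}
Let $\Omega\subset\CC^d$, $d\geq2$, be a bounded convex domain with $C^3$ boundary. There is a continuous semigroup $(\varphi_t)$ of $\Omega$ such that $C_{\varphi_t}$ is unbounded on $A^p(\Omega)$ for all $t>0$ and $0<p<\infty$.
\end{theorem}

\begin{proof}
Take as origin a boundary point at maximal distance from some interior point. In suitable complex linear coordinates $x=(w,z)\in\CC\times\CC^{d-1}$ we have $\re w\geq c|x|^2$ on $\overline\Omega$. There is a defining function $r$ which near $0$ equals $-\re w+Q(\im w,z)$ up to a remainder $O(|x|^3)$ with gradient $O(|x|^2)$. Here $Q$ is a positive definite real quadratic form. A substitution $z\mapsto z+wb$ with $b\in\CC^{d-1}$ removes the mixed terms of $Q$. After a further linear change of $z$, we may assume that
\[
Q=c_0(\im w)^2+|z|^2+\re B_0(z),
\]
where $B_0$ is a holomorphic quadratic form. Put
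\[
B(z)=B_0(z)+z_1^2,\qquad V(x)=w-B(z),\qquad q(z)=|z|^2-\re z_1^2\geq0 .
\]
Then $r=-\re V+q(z)+c_0(\im w)^2+O(|x|^3)$ near $0$.

The field $X(x)=(-2B(z),-z)$ annihilates $V$. Consequently, on $\partial\Omega$,
\[
dr[X]\leq C|x|^3,\qquad|dr[iX]|\leq C|x|^2,\qquad dr[x]\geq c|x|^2 .
\]
Near $0$ these estimates follow from the expansion of $r$. Away from $0$, only the last one needs an argument. By convexity $dr[x]\geq0$. Equality would force the segment $[0,x]$ to lie in $\partial\Omega$, which is incompatible with the estimate near $0$.

Choose $R>\sup_\Omega|w|$, and set
\[
G(x)=\log(R/w)\,X(x)-\kappa x .
\]
The real part of the logarithm is positive and at most $C\log(C/|x|)$, and its imaginary part is bounded. So $dr[G]<0$ on $\partial\Omega\setminus\{0\}$ when $\kappa$ is large. Also $|G(x)|\leq C|x|\log(C/|x|)$, so no trajectory reaches $0$ in finite time. Hence $G$ generates a continuous semigroup of $\Omega$. Along its trajectories,
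\[
\dot z=-(\log(R/w)+\kappa)z,\qquad\dot V=-\kappa V+\kappa B(z).
\]

Fix $t>0$. Let $\eta$ be small, $L=\log(1/\eta)$ and $\delta=\eta/L$. Consider
\[
E=\{x:\ \delta<\re V<2\delta,\ |\im V|<\delta,\ |z|^2<\eta,\ q(z)<\delta/2\}.
\]
On $E$ we have $r\leq-\delta/2+O(\eta^{3/2})<0$, so $E\subset\Omega$. The form $q$ does not involve $\re z_1$, so the volume of $E$ is at least $c\,\delta^{d+1}\sqrt L$. On a trajectory starting in $E$, the norm $|z|$ decreases, so $|V|$ and $|w|$ remain $O(\eta)$. Thus $\log(R/|w|)\geq L/2$ along it, and
\[
|z(t)|^2\leq\eta e^{-Lt},\qquad|V(x(t))|\leq3\delta+C\eta/L .
\]
It follows that $|w|\leq C\delta$ on $\varphi_t(E)$ when $\eta$ is small.

Let $f(x)=(\delta/(\delta+w))^k$ with $kp>d+1$. The volume of $\Omega\cap\{|w|<\veps\}$ is $O(\veps^{d+1})$, so $\int_\Omega|f|^p\leq C\delta^{d+1}$. On the other hand, $\int_\Omega|f\circ\varphi_t|^p\geq c\,\delta^{d+1}\sqrt L$. Letting $\eta\to0$ finishes the proof.
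\end{proof}

\section{Strongly continuous semigroups}

We now look for conditions under which Theorem \ref{thm:BP} survives. The relevant quantity is the trace of $G'(z)$ in the complex tangential directions,
\[
\dv_TG(z)=\operatorname{tr}G'(z)-\frac{\langle G'(z)z,z\rangle}{|z|^2},\qquad z\in\BB\setminus\{0\}.
\]
It vanishes identically when $d=1$. The following lemma is a subordination principle for flows.

\begin{lemma}\label{lem:littlewood}
Let $G$ be a generator with $G(0)=0$ and $\re\dv_TG\geq-M$. For every holomorphic $f$, all $0<p<\infty$, $0<r<1$ and $t\geq0$,
\[
\int_\SB|f(\varphi_t(r\zeta))|^pd\sigma(\zeta)\leq e^{2Mt}\int_\SB|f(r\zeta)|^pd\sigma(\zeta).
\]
\end{lemma}

\begin{proof}
For $\veps>0$, the function $u_t=(|f\circ\varphi_t|^2+\veps)^{p/2}$ is smooth and plurisubharmonic, and $\partial_tu_t=2\re\sum_jG_j\partial_ju_t$. Write $G=qz+X$ with $q=\langle G(z),z\rangle/|z|^2$. By Lemma \ref{lem:generator}, $\re q\leq0$.

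Fix $\zeta\in\SB$ and put $g(\lambda)=u_t(\lambda\zeta)$. The function $q(\lambda\zeta)=\langle G(\lambda\zeta),\zeta\rangle/\lambda$ is holomorphic in $\lambda\in\DD$. By Stokes' formula,
\[
\int_0^{2\pi}\Big(q\sum_jz_j\partial_ju_t\Big)(re^{i\theta}\zeta)\,d\theta=\frac12\int_{|\lambda|<r}q(\lambda\zeta)\,\Delta g(\lambda)\,dA(\lambda),
\]
where $dA$ is area measure. The real part of the right-hand side is at most $0$.

Next, $\sum_jX_j\partial_j|z|^2=0$. Integrating by parts against radial test functions, we find that $\sum_j\partial_j(u_tX_j)$ has mean zero on each sphere $r\SB$. A direct computation gives
\[
\sum_j\partial_jX_j=\dv_TG-(d-1)q,
\]
whose real part is at least $-M$. Altogether, $I(t)=\int_\SB u_t(r\zeta)d\sigma(\zeta)$ satisfies $I'\leq2MI$. We integrate this inequality and let $\veps\to0$.
\end{proof}

\begin{theorem}\label{thm:divergence}
Let $(\varphi_t)$ be a continuous semigroup of $\BB$ whose generator is such that $\re\dv_TG$ is bounded below. Then $(C_{\varphi_t})$ is quasicontractive and strongly continuous on $A^p_\alpha$ for all $0<p<\infty$ and $\alpha\geq-1$.
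\end{theorem}

\begin{proof}
Let $a=G(0)$ and $G_0(z)=a-\langle z,a\rangle z$. This field generates a group of automorphisms $\psi_t$ with $|\psi_t(0)|=\tanh(|a|t)$. The usual change of variables gives
\[
\|C_{\psi_t}\|^p\leq\Big(\frac{1+|\psi_t(0)|}{1-|\psi_t(0)|}\Big)^{d+1+\alpha}=e^{2(d+1+\alpha)|a|t}.
\]
By Lemma \ref{lem:generator}, $G_1=G-G_0$ satisfies $\re\langle G_1(z),z\rangle\leq0$, so it generates a semigroup $(\chi_t)$. We have $G_1(0)=0$, and $\dv_TG_0=-(d-1)\langle z,a\rangle$ is bounded. Lemma \ref{lem:littlewood} therefore yields $\|C_{\chi_t}\|^p\leq e^{2Mt}$ for some $M$.

By the Lie product formula for ordinary differential equations, the $n$-th iterate of $\psi_{t/n}\circ\chi_{t/n}$ tends to $\varphi_t$ locally uniformly. The norm of $A^p_\alpha$ is lower semicontinuous for this convergence. Hence $\|C_{\varphi_t}\|^p\leq e^{2(M+(d+1+\alpha)|a|)t}$, and Lemma \ref{lem:c0} gives strong continuity.
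\end{proof}

\begin{corollary}\label{cor:holder}
Let $d\geq2$, $0<\gamma<1$, $0<p<\infty$ and $\alpha\geq-1$. The following assertions are equivalent.
\begin{enumerate}[(a)]
\item Every generator which is H\"older continuous of exponent $\gamma$ on $\BB$ induces a strongly continuous semigroup on $A^p_\alpha$.
\item $\gamma>1/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
A holomorphic map $G$ is $\gamma$-H\"older if and only if $\|G'\|\leq C\rho^{\gamma-1}$ \cite[Chapter 7]{Zh}. Since $|z_2|^2\leq2|1-z_1|$, we have $\|G_*'(z)\|\leq C|1-z_1|^{-1/2}$. So $G_*$ is $\frac12$-H\"older, and (a) implies (b) by Theorem \ref{thm:failure}.

Conversely, let $G$ be $\gamma$-H\"older with $\gamma>1/2$. We use the classical gain of regularity in complex tangential directions \cite[Section 6.4]{Ru}. Let $\zeta,\xi\in\SB$ be orthogonal. Cauchy's estimate on the disc $\{r\zeta+\lambda\xi:|\lambda|^2\leq(1-r^2)/2\}$ gives
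\[
\Big|\frac d{dr}\,G'(r\zeta)\xi\Big|\leq C(1-r)^{\gamma-3/2},
\]
which is integrable on $(0,1)$. Hence $\dv_TG$ is bounded and Theorem \ref{thm:divergence} applies.
\end{proof}

On the Fock space, strong continuity can fail although each operator is bounded \cite[Example 4.7]{BWY}. On the ball it can fail even when each operator is compact.

\begin{example}\label{ex:compact}
Let $d\geq2$. There is a continuous semigroup of $\BB$ such that, on every $A^p_\alpha$, the operator $C_{\varphi_t}$ is compact for all $t>0$ but $(C_{\varphi_t})$ is not strongly continuous.
\end{example}

\begin{proof}
Let $b=\beta+a$, with a constant $a\geq2$. Since $\im b$ is bounded, $|b|^3-\re b^3=O(\re b)$. We may thus choose $a$ so large that $|b|^3\leq\re(b^3+b^2)$ and $\re b^2\geq\frac12(\re b)^2$ on $\DD$. Put $q(\lambda)=(1-\lambda)b(\lambda)^2$ and
\[
G(z)=\big(b^3z_2^2,\,-(b^3+b^2)z_2,\,0,\dots,0\big)-qz,
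\]
where $b$ and $q$ are evaluated at $z_1$. With $\theta=\arg(1-\lambda)$,
\begin{align*}
\re q(\lambda)&=|1-\lambda|\big(\cos\theta\,\re b^2+2\theta\sin\theta\,\re b\big)\\
&\geq\max\big(\tfrac12(1-|\lambda|)(\re b)^2,\ |1-\lambda|\big).
\end{align*}
Distinguishing whether $|1-z_1|\leq\sqrt{\rho(z)}$ or not, we get $\re q(z_1)\geq c\rho\log^2(e/\rho)$. Now $\dot\rho\geq2|z|^2\re q(z_1)$ along trajectories. So $G$ is a generator, and $1/\log(e/\rho)$ increases at a rate bounded below as long as $|z|\geq1/2$. Therefore $\varphi_t(\BB)$ is relatively compact in $\BB$, and $C_{\varphi_t}$ is compact, for every $t>0$.

Next let $\eta$ be small, $L=\log(1/\eta)$ and $t=L^{-5/2}$, and start from a point with $|1-z_1|\leq\eta$. We have
\[
\frac d{dt}|z_2|^2\leq-2|b|^3|z_2|^2,\qquad\dot W=-b^2z_2^2-q\,(z_1+z_2^2).
\]
In particular $\int_0^t|b|^3|z_2|^2\leq\eta$. As long as $|1-z_1|\leq3\eta$, we have $|b|\geq L$ and $|q|\leq C\eta L^2$, so that $z_1$ moves by at most $\eta+C\eta/\sqrt L$. Hence $|1-z_1|\leq3\eta$ holds up to time $t$. It follows that
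\[
|z_2(t)|^2\leq2\eta e^{-2\sqrt L},\qquad|W(z(t))-W(z)|\leq\eta/L+C\eta/\sqrt L .
\]
Lemma \ref{lem:collapse}, with $\delta=C'\eta/\sqrt L$, gives $\|C_{\varphi_t}\|^p\geq cL^{1/4}$. This tends to infinity as $t\to0$, and we conclude by Lemma \ref{lem:c0}.
\end{proof}

\section{Positivity of Hermitian kernels}

This section is devoted to the theorem behind criterion \eqref{eq:two}. We write $z_0=w_0=1$ and denote by $\LL$ the space of complex affine functions, spanned by $z_0,\dots,z_d$.

\begin{theorem}\label{thm:positivity}
Let $\Gamma_0,\dots,\Gamma_d$ be holomorphic on $\BB$ and let
\[
N(z,w)=\sum_{j=0}^d\big(\Gamma_j(z)\overline{w_j}+z_j\overline{\Gamma_j(w)}\big).
\]
Assume that $N(z,z)\geq0$ on $\BB$ and that, for some $A,m\geq1$,
\begin{equation}\label{eq:CS}
|N(z,w)|\leq A\,\Theta(z,w)^m\sqrt{N(z,z)N(w,w)}\qquad(z,w\in\BB).
\end{equation}
Then there is $s_0$, depending only on $d$, $A$ and $m$, such that the kernel $NK_s$ is positive semidefinite for all $s\geq s_0$.
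\end{theorem}

The idea of gaining positivity by multiplying by a high power of a kernel comes from Quillen \cite{Qu} and from Catlin and D'Angelo \cite{CD}, who also use a Cauchy--Schwarz condition and Bergman kernels. Varolin \cite{Va} studied Hermitian algebraic functions with zeros. Here there is no compactness, and $N(z,z)$ may vanish or almost vanish at infinitely many places and scales. The error terms must therefore vanish wherever $N$ does. We achieve this with a division lemma whose constant does not depend on the divisor.

\begin{lemma}\label{lem:division}
Let $\ell=(\ell_0,\dots,\ell_d)$ be a basis of $\LL$, let $a\in\BB$ and let $s\geq4d$. If $F$ is holomorphic on $\BB$ and
\[
|F(z)|^2\rho(z)^s\leq|\ell(z)|^2\,\Theta(z,a)^{-s/2}\qquad(z\in\BB),
\]
then $F=\sum_j\ell_je_j$ with $e_j\in\HH_s$ and $\sum_j\|e_j\|_s^2\leq2\cdot4^d$.
\end{lemma}

\begin{proof}
Write $|\ell(z)|^2=H(1,z)$, where $H$ is a positive definite Hermitian form on $\CC^{d+1}$. Diagonalize $H$ simultaneously with $|X_0|^2-|X_1|^2-\dots-|X_d|^2$. This gives $g\in U(1,d)$ such that $H(gX)=\sum_j\lambda_j|X_j|^2$, with all $\lambda_j>0$. We have $g(1,z)=\chi(z)(1,\Phi(z))$, where $\Phi$ is an automorphism and $|\chi|^2\,\rho\circ\Phi=\rho$. Replace $\ell$, $F$, $e_j$ and $a$ by
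\[
\chi\,(\ell\circ\Phi),\qquad\chi^{1-s}(F\circ\Phi),\qquad\chi^{-s}(e_j\circ\Phi),\qquad\Phi^{-1}(a).
\]
This preserves the hypothesis and the conclusion, and so does multiplying $\ell$ by a unitary matrix. Hence we may assume that $\ell_j=\sqrt{\lambda_j}\,z_j$.

Write $F=\sum_\nu F_\nu z^\nu$. Recall that $\|z^\nu\|_s^2=\nu!\,\Gamma(s)/\Gamma(s+|\nu|)$. Put
\[
M_\nu=\lambda_0+\sum_{j=1}^d\frac{\lambda_j\nu_j}{s+|\nu|-1}
\]
and define
\[
e_0=\sum_\nu\frac{\sqrt{\lambda_0}\,F_\nu}{M_\nu}z^\nu,\qquad
e_j=\sum_{\nu_j\geq1}\frac{\sqrt{\lambda_j}\,\nu_jF_\nu}{(s+|\nu|-1)M_\nu}\,\frac{z^\nu}{z_j}\quad(j\geq1).
\]
Then $F=\sum_j\ell_je_j$ and $\sum_j\|e_j\|_s^2=\sum_\nu|F_\nu|^2\|z^\nu\|_s^2/M_\nu$.

We group the multi-indices according to their support $J\subset\{1,\dots,d\}$. Let $\mu_s^J$ be the analogue of $\mu_s$ on the unit ball of $\CC^J$, with the same $s$; for $J=\varnothing$ it is the Dirac mass at $0$. If $\nu$ has support $J$, then $\int|z^\nu|^2d\mu_s^J=\|z^\nu\|_s^2$ and
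\[
\int|z^\nu|^2|\ell|^2d\mu_s^J=\|z^\nu\|_s^2\Big(\lambda_0+\sum_{j\in J}\lambda_j\frac{\nu_j+1}{s+|\nu|}\Big)\leq2M_\nu\|z^\nu\|_s^2 .
\]
By the Cauchy--Schwarz inequality, $\|z^\nu\|_s^2/M_\nu\leq2\int|z^\nu|^2|\ell|^{-2}d\mu_s^J$. The monomials are orthogonal for the measure $|\ell|^{-2}d\mu_s^J$. Therefore
\[
\sum_{\operatorname{supp}\nu=J}\frac{|F_\nu|^2\|z^\nu\|_s^2}{M_\nu}\leq2\int\frac{|F|^2}{|\ell|^2}\,d\mu_s^J\leq2\int\Theta(z,a)^{-s/2}\rho(z)^{-s}d\mu_s^J(z).
\]
Replacing $a$ by its orthogonal projection on $\CC^J$ can only increase the last integral. As $\rho^{-s}\mu_s^J$ is invariant under the automorphisms of the ball of $\CC^J$, that integral is at most
\[
\int\rho^{-s/2}d\mu_s^J=\prod_{i=1}^{|J|}\frac{s-i}{s/2-i}\leq3^{|J|}.
\]
Summing over $J$ gives the result.
\end{proof}

For $s>d$, let $d\tau_s=\rho^{-s}d\mu_s$. This measure is invariant under automorphisms, and
\begin{equation}\label{eq:tau}
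\begin{gathered}
K_s(z,w)=\int k_{a,s}(z)\overline{k_{a,s}(w)}\,d\tau_s(a),\\
\int\Theta(a,b)^{-s'}d\tau_s(a)=\frac{\gamma_s}{\gamma_{s'}}\quad(s'>d).
\end{gathered}
\end{equation}
Given points $x_1,\dots,x_n\in\BB$, scalars $c_1,\dots,c_n$ and $s>d$, we define
\[
\Lambda_a(f)=\sum_{i=1}^nc_if(x_i)k_{a,s}(x_i).
\]
We apply $\Lambda_a$ to vector-valued functions coordinate by coordinate. The next lemma says that an additional zero at $a$ gains a factor $1/s$.

\begin{lemma}\label{lem:gain}
Let $\ell$ be a basis of $\LL$, let $a\in\BB$ and $\kappa\geq0$, and let $r$ be a holomorphic function such that $|r|^2\leq|\Phi_a|^2\,\Theta(\cdot,a)^\kappa|\ell|^2$. If $s\geq8\max(d,\kappa)$, then
\[
|\Lambda_a(r)|^2\leq\frac{C_d}s\int|\Lambda_b(\ell)|^2\,\Theta(a,b)^{-s/2}d\tau_s(b),
\]
where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Put $s'=s/2$ and $\Theta=\Theta(\cdot,a)$. We have
\[
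|\Phi_a|^2=1-1/\Theta\leq\log\Theta\leq(4/s')\,\Theta^{s'/4}.
\]
By \eqref{eq:kernel}, $F=rk_{a,s'}$ satisfies $|F|^2\rho^{s'}\leq(4/s')|\ell|^2\Theta^{-s'/2}$. Lemma \ref{lem:division} gives $F=\sum_j\ell_je_j$ with $\sum_j\|e_j\|_{s'}^2\leq C_d/s$. Since $k_{a,s}=k_{a,s'}^2$, we have $rk_{a,s}=\sum_j\ell_j\,e_jk_{a,s'}$. The functions $e_jk_{a,s'}$ belong to $\HH_s$. Applying the reproducing formula to them at each $x_i$, we obtain
\[
\Lambda_a(r)=\sum_j\int e_j(b)\,k_{a,s'}(b)\,\rho(b)^{s'}\Lambda_b(\ell_j)\,d\tau_s(b).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:kernel},
\[
|\Lambda_a(r)|^2\leq\frac{\gamma_s}{\gamma_{s'}}\sum_j\|e_j\|_{s'}^2\int|\Lambda_b(\ell)|^2\Theta(a,b)^{-s'}d\tau_s(b).
\]
Finally, $\gamma_s/\gamma_{s'}\leq3^d$.
\end{proof}

For the rest of this section, $N$ is as in Theorem \ref{thm:positivity}, and we write $N(z)$ for $N(z,z)$. The kernel $N+\veps(1-\langle z,w\rangle)$ has the same form and satisfies \eqref{eq:CS} with the same $A$ and $m$. Since we can let $\veps\to0$ at the end, we assume that $N(z)\geq\veps\rho(z)$. The positive constants $c$ and $C$ below depend only on $d$, $A$ and $m$.

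For $a\in\BB$ and $f$ holomorphic, set
\[
[f]_a=\sup_{z\in\BB}\frac{|f(z)|}{\sqrt{N(z)}\,\Theta(z,a)^m}.
\]
This is finite for $f\in\LL$. By \eqref{eq:triangle} and \eqref{eq:CS},
\begin{equation}\label{eq:norms}
[f]_b\leq(4\Theta(a,b))^m[f]_a,\qquad[N(\cdot,w)]_a\leq C\sqrt{N(w)}\,\Theta(w,a)^m .
\end{equation}
We now put $N$ in a normal form around each point.

\begin{lemma}\label{lem:normal}
Let $\kappa=\max(8m,4d)$. For each $a\in\BB$ there are a basis $\ell$ of $\LL$, a holomorphic map $r:\BB\to\CC^{d+1}$, a Hermitian matrix $P$ and a matrix $\Pi$ such that:
\begin{enumerate}[(i)]
\item $[\ell_j]_a\leq1$ for all $j$, and $|\xi|\leq C\,[\sum_j\xi_j\ell_j]_a$ for all $\xi\in\CC^{d+1}$;
\item $N(z,w)=\langle P\ell(z),\ell(w)\rangle+\langle r(z),\ell(w)\rangle+\langle\ell(z),r(w)\rangle$;
\item $|r|^2+|\Pi\ell|^2\leq C\,|\Phi_a|^2\,\Theta(\cdot,a)^\kappa|\ell|^2$ on $\BB$;
\item $\langle PX,X\rangle\geq c|X|^2-C|\Pi X|^2$ for all $X\in\CC^{d+1}$.
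\end{enumerate}
\end{lemma}

\begin{proof}
We write $\Theta=\Theta(\cdot,a)$ and divide the proof into three steps.

\emph{Step 1: the basis.} Let $\mathcal F$ be the span of $\LL$ and $\Gamma_0,\dots,\Gamma_d$. It has dimension at most $2d+2$. It is also spanned by $\LL$ and the functions $N(\cdot,w)$, so $[\cdot]_a$ is a norm on it. By John's theorem, $\mathcal F$ has a Hilbert norm lying between $[\cdot]_a$ and $C[\cdot]_a$. Choose an orthonormal basis $(f_i)_{i\geq0}$ whose first $d+1$ elements form a basis $\ell$ of $\LL$. Then (i) holds.

Write $N(z,w)=\sum_{i,k}n_{ik}f_i(z)\overline{f_k(w)}$. The matrix $(n_{ik})$ is Hermitian, and the form of $N$ shows that $n_{ik}=0$ when $i,k>d$. The $i$-th coordinate of $N(\cdot,w)$ is $\sum_kn_{ik}\overline{f_k(w)}$. By \eqref{eq:norms}, its modulus is at most $C\sqrt{N(w)}\,\Theta(w)^m$. This says that $[\sum_k\overline{n_{ik}}f_k]_a\leq C$, whence $|n_{ik}|\leq C$. For $0\leq k\leq d$, put
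\[
g_k=\tfrac12\sum_{i\leq d}n_{ik}f_i+\sum_{i>d}n_{ik}f_i .
\]
Then $g=(g_0,\dots,g_d)$ satisfies
\[
N(z,w)=\langle g(z),\ell(w)\rangle+\langle\ell(z),g(w)\rangle,\qquad|\ell|+|g|\leq C\sqrt N\,\Theta^m .
\]
On the diagonal this gives $N\leq C|\ell|\sqrt N\,\Theta^m$. Consequently
\begin{equation}\label{eq:compare}
N\geq c\,|\ell|^2\Theta^{-2m},\qquad|g|\leq C|\ell|\,\Theta^{2m}.
\end{equation}

\emph{Step 2: division.} By \eqref{eq:compare} and \eqref{eq:kernel}, Lemma \ref{lem:division} applies with $s=\kappa$ to a constant multiple of $g_ik_{a,\kappa}$. Thus $g_i=\sum_jM_{ij}\ell_j$, where the $M_{ij}$ are holomorphic and
\[
\|M_{ij}\circ\Phi_a\|_\kappa=\|M_{ij}k_{a,\kappa}\|_\kappa\leq C .
\]
For $h\in\HH_\kappa$ we have $|h(0)|\leq\|h\|_\kappa$ and
\[
|h(y)-h(0)|^2\leq(\rho(y)^{-\kappa}-1)\|h\|_\kappa^2\leq\kappa|y|^2\rho(y)^{-\kappa}\|h\|_\kappa^2 .
\]
Hence the matrix $M=(M_{ij})$ satisfies
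\[
\|M(a)\|\leq C,\qquad\|M(z)-M(a)\|^2\leq C|\Phi_a(z)|^2\Theta(z)^\kappa .
\]
Set $P=M(a)+M(a)^*$ and $r=(M-M(a))\ell$. Then $\|P\|\leq C$, property (ii) holds, and $r$ satisfies the estimate in (iii). Using (ii) and \eqref{eq:compare}, we find $\eta\in(0,1)$ and $c_1\in(0,1)$, depending only on $d$, $A$ and $m$, such that
\begin{equation}\label{eq:cone}
\langle P\ell(z),\ell(z)\rangle\geq c_1|\ell(z)|^2\quad\text{whenever }|\Phi_a(z)|\leq\eta .
\end{equation}

\emph{Step 3: the matrix $\Pi$.} The map $y\mapsto(1-\langle y,a\rangle)\,\ell(\Phi_a(y))$ is affine, so it equals $T(1,y)$ for some matrix $T$. Write $Y=(Y_0,Y')\in\CC\times\CC^d$. By \eqref{eq:cone}, the inequality $\langle PX,X\rangle\geq c_1|X|^2$ holds on the cone
\[
\mathcal C=\{TY:\ |Y'|\leq\eta|Y_0|\}.
\]
Let $\theta$ be the minimum of $|T(1,y)|$ on $|y|\leq\eta/2$, attained at $y_*$. The expression
\[
\min_{Y\in\CC^{d+1}}\big(|X-TY|^2+\theta^2|Y'|^2\big)
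\]
is the squared distance from $(X,0)$ to a linear subspace. It therefore equals $|\Pi X|^2$ for some matrix $\Pi$. Take $X=T(1,y)$, and choose $Y=(1,y)$ if $|y|\leq\eta/2$ and $Y=0$ otherwise. We get
\[
|\Pi T(1,y)|\leq\frac2\eta\,|y|\,|T(1,y)|\qquad(y\in\BB),
\]
which completes the proof of (iii).

Finally, let $X\in\CC^{d+1}$ and let $Y$ attain the minimum. Choose $\lambda\in\CC$ with $|\lambda|=2|Y'|/\eta$ and $|Y_0+\lambda|\geq|\lambda|$. Then $|Y'+\lambda y_*|\leq\eta|\lambda|$, so $\widetilde X=TY+\lambda T(1,y_*)$ belongs to $\mathcal C$. Moreover,
\[
|X-\widetilde X|\leq|X-TY|+\frac2\eta\,\theta|Y'|\leq C|\Pi X| .
\]
The form $P-c_1I$ is bounded and is nonnegative at $\widetilde X$. Hence
\[
\langle PX,X\rangle\geq c_1|X|^2-C|X|\,|\Pi X|-C|\Pi X|^2,
\]
and (iv) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positivity}]
Let $s\geq8\kappa$, and fix points $x_i$ and scalars $c_i$. By \eqref{eq:tau},
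\[
\sum_{i,k}c_i\overline{c_k}\,N(x_i,x_k)K_s(x_i,x_k)=\int Q(a)\,d\tau_s(a),
\]
where $Q(a)=\sum_{i,k}c_i\overline{c_k}\,N(x_i,x_k)k_{a,s}(x_i)\overline{k_{a,s}(x_k)}$. Define
\[
u(a)=\sup\{|\Lambda_a(f)|:\ f\in\LL,\ [f]_a\leq1\}.
\]
This function is measurable, and it is $O(\rho(a)^{s/2-m})$ because the $x_i$ are fixed. Hence $u\in L^2(\tau_s)$.

Fix $a$, apply Lemma \ref{lem:normal}, and put $X=\Lambda_a(\ell)$. By (i), $u(a)\leq C|X|$. By (ii) and (iv),
\begin{align*}
Q(a)&=\langle PX,X\rangle+2\re\langle\Lambda_a(r),X\rangle\\
&\geq c\,u(a)^2-C\big(|\Lambda_a(\Pi\ell)|^2+|\Lambda_a(r)|^2\big).
\end{align*}
By (iii), Lemma \ref{lem:gain} applies to a constant multiple of each coordinate of $\Pi\ell$ and of $r$. By (i) and \eqref{eq:norms}, $|\Lambda_b(\ell)|\leq Cu(b)\Theta(a,b)^m$. Since $2m\leq s/4$, we obtain
\[
Q(a)\geq c\,u(a)^2-\frac Cs\int u(b)^2\,\Theta(a,b)^{-s/4}d\tau_s(b).
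\]
We integrate in $a$, using \eqref{eq:tau} and $\gamma_s/\gamma_{s/4}\leq7^d$. This gives
\[
\int Q\,d\tau_s\geq\Big(c-\frac Cs\Big)\int u^2d\tau_s ,
\]
which is nonnegative as soon as $s\geq C/c$.
\end{proof}

\section{Quasicontractive semigroups}

We begin with the kernel form of the Lumer--Phillips condition. For general reproducing kernels, see \cite{IIS}.

\begin{lemma}\label{lem:LP}
Let $(\varphi_t)$ be a continuous semigroup of $\BB$, let $s>0$ and $\omega\geq0$. Then $\|C_{\varphi_t}\|^2\leq e^{s\omega t}$ on $\HH_s$ for all $t\geq0$ if and only if $N_\omega K_{s+1}$ is positive semidefinite.
\end{lemma}

\begin{proof}
The norm estimate at time $t$ holds exactly when the kernel
\[
K_s(z,w)-e^{-s\omega t}K_s(\varphi_t(z),\varphi_t(w))
\]
is positive semidefinite. This kernel vanishes at $t=0$, and its derivative in $t$ is
\[
s\,e^{-s\omega t}(N_\omega K_{s+1})(\varphi_t(z),\varphi_t(w)).
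\]
Differentiating at $0$ proves one implication, and integrating proves the other.
\end{proof}

We can now give the characterization announced in the introduction.

\begin{theorem}\label{thm:main}
Let $G:\BB\to\CC^d$ be holomorphic. The following assertions are equivalent.
\begin{enumerate}[(a)]
\item $G$ generates a continuous semigroup, and $(C_{\varphi_t})$ is quasicontractive on at least one of the spaces $A^p_\alpha$ $(0<p<\infty$, $\alpha\geq-1)$ or $\HH_s$ $(s>0)$.
\item $G$ generates a continuous semigroup, and $(C_{\varphi_t})$ is quasicontractive on $A^2_\alpha$ for all sufficiently large $\alpha$.
\item There are $\omega\geq0$ and $A,m\geq1$ such that $N_\omega(z,z)\geq0$ on $\BB$ and \eqref{eq:two} holds.
\end{enumerate}
Moreover, under \textup{(c)} there is $\alpha_0=\alpha_0(d,A,m)\geq0$ such that, for $\alpha\geq\alpha_0$,
\[
\|C_{\varphi_t}\|^2_{A^2_\alpha\to A^2_\alpha}\leq e^{(d+1+\alpha)\omega t}\qquad(t\geq0),
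\]
and $(C_{\varphi_t})$ is strongly continuous on $A^p_\alpha$ for every $0<p<\infty$.
\end{theorem}

\begin{proof}
Assume (c). By Lemma \ref{lem:generator}, $G$ is a generator. The kernel $N_\omega$ has the form required in Theorem \ref{thm:positivity}, with $\Gamma_0=\omega/2$ and $\Gamma_j=-G_j-\omega z_j/2$ for $j\geq1$. That theorem and Lemma \ref{lem:LP} give the norm estimate, and hence (b). Carleson measures for $A^p_\alpha$ do not depend on $p$, and their embedding constants are comparable \cite[Chapter 2]{Zh}. So $\sup_{t\leq1}\|C_{\varphi_t}\|$ is finite on $A^p_\alpha$, and Lemma \ref{lem:c0} gives strong continuity.

Clearly (b) implies (a). Assume (a). If the space is $\HH_s$, then $N_\omega K_{s+1}$ is positive semidefinite for some $\omega$. Its minors of orders one and two give $N_\omega(z,z)\geq0$ and
\begin{equation}\label{eq:minor}
|N_\omega(z,w)|\leq\Theta(z,w)^{(s+1)/2}\sqrt{N_\omega(z,z)N_\omega(w,w)} ,
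\end{equation}
so (c) holds.

Suppose now that $\|C_{\varphi_t}\|^p\leq e^{s\omega t}$ on $A^p_\alpha$, where $s=d+1+\alpha$. If $F\in\HH_s$ has no zeros, we apply this estimate to $F^{2/p}$ and get
\[
\re\langle F\circ\varphi_t,F\rangle_s\leq e^{s\omega t/2}\|F\|_s^2,
\]
with equality at $t=0$. Fix $z,w\in\BB$ and put $\veps=(4\Theta(z,w))^{-s/2}$. By \eqref{eq:triangle} and \eqref{eq:kernel}, $|k_{w,s}/k_{z,s}|\leq1/\veps$ on $\BB$. Hence $F=k_{z,s}+\lambda k_{w,s}$ has no zeros when $|\lambda|<\veps$. We differentiate the last inequality at $t=0$ and choose the argument of $\lambda$ suitably. With $V=N_\omega K_1$, this yields
\[
V(z,z)-2x\,|V(z,w)|\,\Theta(z,w)^{-s/2}+x^2V(w,w)\geq0\qquad(0\leq x\leq\veps).
\]
In particular $V$ is nonnegative on the diagonal. By symmetry we may assume that $V(z,z)\leq V(w,w)$. Take $x=\veps\sqrt{V(z,z)/V(w,w)}$, or let $x\to0$ if $V(z,z)=0$. We obtain
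\[
|V(z,w)|\leq2^s\,\Theta(z,w)^s\sqrt{V(z,z)V(w,w)} .
\]
This is \eqref{eq:two} with $A=2^s$ and $m=s+1/2$.
\end{proof}

\begin{remark}
On the Fock space, the counterpart of $N_\omega$ is $\omega-\langle G(z),w\rangle-\langle z,G(w)\rangle$ with $G$ affine. The conditions for strong continuity in \cite[Theorem 4.4]{BWY} say exactly that this kernel is nonnegative on the diagonal for some $\omega$. So a one-point test suffices there, as it does in the disc. On the ball, the generator $G_*$ shows that it does not.
\end{remark}

Our last two examples show that, when $d\geq2$, one cannot replace quasicontractivity by strong continuity in (a), nor prescribe $\alpha$ in (b). In both we test \eqref{eq:two} at the points
\begin{equation}\label{eq:test}
w=(x,0,\dots,0),\qquad z=(x,\sqrt{\delta/2},0,\dots,0),\qquad\delta=1-x^2,
\end{equation}
and let $x\to1^-$. Note that $\Theta(z,w)=2$. We write $L=\beta(x)$.

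\begin{example}\label{ex:notqc}
The generator
\[
G(z)=\big(\beta(z_1)z_2^2,\,-2(\beta(z_1)+2)z_2,\,0,\dots,0\big)
\]
induces a strongly continuous semigroup on $A^p_\alpha$ for all $0<p<\infty$ and $\alpha\geq0$. This semigroup is not quasicontractive on any $A^p_\alpha$ or $\HH_s$.
\end{example}

\begin{proof}
By \eqref{eq:beta}, $G$ is a generator. At the points \eqref{eq:test},
\[
N_\omega(w,w)=\omega\delta,\qquad N_\omega(z,z)=O(L\delta),\qquad N_\omega(z,w)=(\omega-xL/2)\delta .
\]
So \eqref{eq:two} fails for every choice of $\omega$, $A$ and $m$, and Theorem \ref{thm:main} gives the second assertion.

For the first, let $t\leq1$ and $z\in\BB$. Put $y=\varphi_t(z)$, $D=|z_2|^2-|y_2|^2$ and $T(z)=\int_0^t(\re\beta+2)$, the integral being taken along the trajectory of $z$. From \eqref{eq:beta} we get
\[
|y_2|^2=e^{-4T}|z_2|^2,\qquad|y_1-z_1|\leq D/4,\qquad\rho(y)\geq\rho(z)+D/2 .
\]
Also $\re\operatorname{tr}G'\geq-2-2(\re\beta+2)$, so the real Jacobian of $\varphi_t$ is at least $e^{-4-4T}$. Since $\varphi_t$ is injective and $\alpha\geq0$, a change of variables gives
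\[
\int_{\{T\leq1\}}|f\circ\varphi_t|^p\rho^\alpha dv\leq e^8\int_\BB|f|^p\rho^\alpha dv .
\]
If $T(z)>1$, then $|z_2|^2\leq2D\leq4\rho(y)$, and hence $|1-\langle z,y\rangle|\leq10\rho(y)$. In that case $y\in S(\zeta,h)$ implies $z\in S(\zeta,Ch)$, with an absolute constant $C$. The image under $\varphi_t$ of the measure $\mathbf 1_{\{T>1\}}\rho^\alpha dv$ is therefore a Carleson measure for $A^p_\alpha$, uniformly in $t\leq1$. We conclude by Lemma \ref{lem:c0}.
\end{proof}

\begin{example}\label{ex:alpha}
For $0<\veps\leq1$, let $G(z)=G_*(z)-\veps(1-z_1)\beta(z_1)z$. Then $G$ satisfies the conditions of Theorem \ref{thm:main}. However, for any given $s>0$, the semigroup is not quasicontractive on $\HH_s$ when $\veps$ is small enough.
\end{example}

\begin{proof}
Writing $1-\lambda$ in polar form, we see that $\re((1-\lambda)\beta(\lambda))\geq(1-|\lambda|)\re\beta(\lambda)$. Hence $G$ is a generator, and $\dot\rho/\rho\geq\veps|z|^2\re\beta(z_1)$ along its trajectories. We also have $|\operatorname{tr}G'|\leq C(1+\re\beta(z_1))$. If $\alpha\veps$ is large enough, it follows that
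\[
\frac d{dt}\log\big(\rho(\varphi_t(z))^\alpha|\det\varphi_t'(z)|^2\big)\geq-C' .
\]
A change of variables then shows that $(C_{\varphi_t})$ is quasicontractive on $A^2_\alpha$.

On the other hand, for fixed $\omega$ and at the points \eqref{eq:test}, both $N_\omega(z,z)$ and $N_\omega(w,w)$ are at most $(2\veps+o(1))L\delta$, whereas
\[
|N_\omega(z,w)|\geq\big(\tfrac12-2\veps-o(1)\big)L\delta .
\]
By \eqref{eq:minor}, quasicontractivity on $\HH_s$ forces $\frac12-2\veps\leq2^{(s+3)/2}\veps$. This is false for small $\veps$.
\end{proof}

\end{document}
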